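\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Nonlinear Beam Equation]{Strong instability of traveling waves of every speed for the nonlinear beam equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state traveling waves of the beam equation $u_{tt}+\Delta^{2}u+u=|u|^{p-1}u$ in $\R^{N}$, with $p$ energy subcritical. These waves exist for all velocities with $|c|^{2}<2$, but no symmetry of the equation relates waves of different speeds. We prove that all of them are strongly unstable when $N\geq 2$ and $p\geq 1+8/(N-1)$. More generally, every solution on the outer side of the potential well of a traveling wave is unbounded in the energy space. No symmetry or decay of the data is assumed. The blow-up takes place in finite time if $(N-2)(p-1)<8$, and for axially symmetric data if $N\geq 3$. For the same powers we show that the action $d(c)$ of the ground states is strictly concave on the whole interval of speeds. We also obtain instability by finite-time blow-up for $|c|^{2}\leq 2(p-1)/(p+3)$, in every dimension and for every subcritical power.
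\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the traveling wave solutions of the nonlinear beam equation
\begin{equation}
 u_{tt}+\Delta^{2}u+u=|u|^{p-1}u,\qquad x\in\R^{N}, \label{beam}
\end{equation}
where $u$ is real valued, $p>1$ and $(N-4)p<N+4$. These conditions on $p$ are assumed throughout. We show that, for $N\geq 2$ and above an explicit power, the ground state traveling waves are strongly unstable whatever their velocity. For the remaining powers we give an explicit range of unstable velocities.

Equations of this type appear in the theory of resonant wave interactions \cite{bretherton} and in models of suspension bridges \cite{mckenna}. The Cauchy problem for (\ref{beam}) was studied in \cite{lev1,lev2,hebey}. Levandosky \cite{lev1} constructed ground state traveling waves $u=\phi_{c}(x-ct)$ for all $c\in\R^{N}$ with
\begin{equation}
 |c|^{2}<2 \label{speeds}
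\end{equation}
(see also \cite{kara}), and showed that their orbital stability is governed by the convexity of their action $d(c)$. In one dimension, criteria for spectral stability were given in \cite{stan,iyer}. The computations in \cite{iyer} for the cubic equation show a transition from instability to stability as the speed varies. These criteria are hard to check, because (\ref{beam}) has no Lorentz, Galilean or scaling invariance and there is no formula for $\phi_{c}$ or $d(c)$. To our knowledge, there is no pair $(N,p)$ for which the stability question has been decided on the whole range (\ref{speeds}). We also know of no result that produces blow-up near a wave with $c\neq 0$.

More is known in some related cases. For $c=0$, instability by blow-up follows from the potential well argument of Payne and Sattinger \cite{payne} and the concavity method of Levine \cite{levine}; see \cite{hebey} for the use of these methods for (\ref{beam}). For the Klein--Gordon equation with $N\geq 2$, strong instability of standing waves was proved in \cite{ohta-todorova} by means of radial solutions. For the generalized Boussinesq equation on the line, instability by blow-up was obtained in \cite{liu} for
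\begin{equation}
 c^{2}<\frac{p-1}{2(p+1)}, \label{lot}
\end{equation}
and this was extended to the double dispersion equation in \cite{erbay}. The last two works use an explicit formula for $d(c)$, and they cover only part of the admissible speeds.

Our purpose is to settle the question for all the velocities (\ref{speeds}) under the condition
\begin{equation}
 N\geq 2,\qquad p\geq 1+\frac{8}{N-1}. \label{main}
\end{equation}
As in \cite{ohta-todorova}, we call a traveling wave \emph{strongly unstable} if there are initial data arbitrarily close to it in $H^{2}\times L^{2}$ whose solutions are unbounded in this space on their forward lifespan. Our main result, Theorem \ref{theo-main}, shows that under (\ref{main}) every ground state traveling wave is strongly unstable. It also determines exactly which solutions with action below $d(c)$ are bounded. The unbounded ones blow up in finite time if
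\begin{equation}
 (N-2)(p-1)<8, \label{finite}
\end{equation}
or if $N\geq 3$ and they are axially symmetric. For example, (\ref{main}) and (\ref{finite}) both hold for all $p\geq 9$ when $N=2$, for $5\leq p<9$ when $N=3$, and for the cubic equation when $N=5$. We show in addition that (\ref{main}) makes $d$ strictly concave. Without (\ref{main}), we prove instability by finite-time blow-up for
\begin{equation}
 |c|^{2}\leq \frac{2(p-1)}{p+3}. \label{slow}
\end{equation}
We do not claim that the power in (\ref{main}) is optimal. When (\ref{finite}) fails, Theorem \ref{theo-main} does not exclude that a solution without symmetry becomes unbounded only in infinite time.

The main difficulty is that the usual virial identity for a moving solution contains the product of its velocity and its momentum, and the conservation laws do not determine the velocity. This term disappears if one dilates only the directions orthogonal to the momentum. That device is due to Pausader \cite{pausader}, who used it to prove scattering for the defocusing equation. We show that under (\ref{main}) the resulting functional has a sign on the outer side of every traveling wave well, whatever the angle between the momentum and $c$. The scaling argument is of the type used in \cite{bc}, and in \cite{ohta} for a partial dilation. Symmetry is removed by passing to a minimal bounded solution, as was done for the Schr\"odinger equation in \cite{holmer}.

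The paper is organized in the following way. Section 2 collects the facts we need on the Cauchy problem and then introduces the transverse Pohozaev functional and the invariant sets. Section 3 contains the proof of strong instability under (\ref{main}). Section 4 treats the concavity of $d$ and the velocities (\ref{slow}).

We write $\|u\|$ and $\langle u,v\rangle$ for the norm and inner product of $L^{2}(\R^{N})$, and we set $G(u)=\|u\|_{L^{p+1}}^{p+1}$. The energy space is $X=H^{2}\times L^{2}$. For $U=(u,v)\in X$ we let $\|U\|_{X}^{2}=\|\Delta u\|^{2}+\|u\|^{2}+\|v\|^{2}$ and $G(U)=G(u)$. Integrals without a domain are over $\R^{N}$, and repeated indices are summed.

\section{A Transverse Pohozaev Identity and Invariant Sets}

\subsection{Preliminaries: The Cauchy Problem and Conservation Laws}

With $v=u_{t}$, equation (\ref{beam}) becomes
\begin{equation}
 u_{t}=v,\qquad v_{t}=-\Delta^{2}u-u+|u|^{p-1}u,\qquad (u,v)|_{t=0}=U_{0}. \label{sys}
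\end{equation}
Its energy and its momentum vector are
\begin{equation}
 E(U)=\frac{1}{2}\|U\|_{X}^{2}-\frac{G(u)}{p+1},\qquad M(U)=-\int v\,\nabla u\,dx. \label{EM}
\end{equation}
We use the following local existence theorem \cite{lev1,lev2,hebey}.

\begin{theorem}\label{theo-lwp}
For each $U_{0}\in X$, problem (\ref{sys}) has a unique maximal solution $U\in C([0,T_{+}),X)$. The quantities $E$ and $M$ are conserved. If $T_{+}<\infty$, then $\|U(t)\|_{X}\to\infty$ as $t\to T_{+}$.
\end{theorem}

By a \emph{bounded weak solution} on an interval $I$ we mean a bounded, weakly continuous map $U:I\to X$ that solves the equations in (\ref{sys}) in the sense of distributions.

\begin{lemma}\label{lem-flow}
Let $U$ and $\widetilde U$ be bounded weak solutions on a compact interval $I$, and let $t_{0}\in I$.
\begin{itemize}
\item[(a)] $\sup_{t\in I}\|u(t)-\widetilde u(t)\|_{L^{p+1}}\leq C\|U(t_{0})-\widetilde U(t_{0})\|_{X}$, where $C$ depends only on $N$, $p$, $|I|$ and the bounds of the two solutions.
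\item[(b)] $\nabla u\in L^{2}(I,L^{p+1})$.
\item[(c)] Let $U_{n}$ be solutions on $[0,\infty)$ with $\sup_{n,t}\|U_{n}(t)\|_{X}<\infty$ and $U_{n}(0)\rightharpoonup V_{0}$ in $X$. Then the solution $V$ with data $V_{0}$ exists on $[0,\infty)$, and $U_{n}(t)\rightharpoonup V(t)$ for every $t\geq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $r$ and $\kappa$ by
\[
 \frac1r=\min\Big\{\frac12,\ \frac{1}{p+1}+\frac1N\Big\},\qquad \kappa=N\Big(\frac12-\frac1r\Big).
\]
Then $W^{1,r}\subset L^{p+1}$, and $0\leq\kappa<1$ because $(N-4)p<N+4$. Let $\omega=(1+\Delta^{2})^{1/2}$. The symbols of $(1-\Delta)\omega^{-1}$ and $e^{it(\omega+\Delta)}$ satisfy Mikhlin's condition, uniformly for $|t|\leq|I|$. Hence the $L^{r'}\to L^{r}$ dispersive estimate and the Strichartz estimate for $e^{it\Delta}$ (see \cite{caz-book}) give
\[
 \|\omega^{-1}e^{it\omega}h\|_{L^{p+1}}\leq C|t|^{-\kappa}\|h\|_{L^{(p+1)/p}},\qquad
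 \|e^{\pm i(t-t_{0})\omega}h\|_{L^{2}(I,L^{p+1})}\leq C\|h\|_{H^{1}} .
\]
Let $w=u-\widetilde u$, and let $w_{L}$ solve the linear equation with the same data as $w$ at $t_{0}$. By Duhamel's formula and H\"older's inequality,
\[
 \|w(t)\|_{L^{p+1}}\leq\|w_{L}(t)\|_{L^{p+1}}+C\Big|\int_{t_{0}}^{t}|t-s|^{-\kappa}\|w(s)\|_{L^{p+1}}\,ds\Big|.
\]
We multiply by $e^{-\Lambda|t-t_{0}|}$ with $\Lambda$ large and use Young's inequality to absorb the last term. This gives $\|w\|_{L^{q}(I,L^{p+1})}\leq C\|w_{L}\|_{L^{q}(I,L^{p+1})}$ for $q=2$ and $q=\infty$. The case $q=\infty$ yields (a). For (b) we take $q=2$ and $\widetilde U=U(\cdot+y)$. The data of $w$ are then $O(|y|)$ in $H^{1}\times H^{-1}$, so the difference quotients of $u$ are bounded in $L^{2}(I,L^{p+1})$.

In (c), the $U_{n}$ are uniformly Lipschitz in time with values in $L^{2}\times H^{-2}$. Thus every subsequence has a further subsequence that converges weakly in $X$ at each $t$. By Rellich's theorem the limit is a bounded weak solution with data $V_{0}$. By (a) it agrees with $V$ as long as $V$ exists. Therefore $V$ is global, and the whole sequence converges.
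\end{proof}

We next record a localized virial identity with a moving center.

\begin{lemma}\label{lem-virial}
Let $Y$ be a smooth vector field which is bounded together with all its derivatives, and let $z:[0,\infty)\to\R^{N}$ be Lipschitz. For a solution $U$ of (\ref{sys}) put
\[
 J(t)=\int v\Big(Y\cdot\nabla u+\frac12(\dv Y)u\Big)dx,
\]
where $Y$ and its derivatives are evaluated at $x-z(t)$. Then $J$ is locally absolutely continuous and
\begin{equation}
\begin{split}
 J'={}&-2\int\partial_{j}Y_{k}\,\partial_{jl}u\,\partial_{kl}u\,dx+\frac{p-1}{2(p+1)}\int(\dv Y)|u|^{p+1}dx\\
 &-z_{j}'\int v\,\partial_{j}Y_{k}\,\partial_{k}u\,dx+\mathcal R,
\end{split}\label{virial}
\end{equation}
with
\[
 |\mathcal R|\leq C\int\big(|\nabla^{2}Y|+|\nabla^{3}Y|\big)\big(|\nabla^{2}u|+|z'||v|\big)\big(|\nabla u|+|u|\big)dx .
\]
\end{lemma}

\begin{proof}
The operator $L=Y\cdot\nabla+\frac12\dv Y$ is skew-symmetric and $J=\langle v,Lu\rangle$. So, formally,
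\[
 J'=-\langle\partial_{jl}u,[\partial_{jl},L]u\rangle+\langle|u|^{p-1}u,Lu\rangle+\langle v,(\partial_{t}L)u\rangle .
\]
Expanding the commutator and integrating by parts in the second term gives (\ref{virial}). To justify this, we make the computation for the spatial mollification of $U$, which solves (\ref{sys}) with the nonlinear term mollified, and integrate in time. The quadratic terms converge because $U\in C([0,T_{+}),X)$. The nonlinear term converges, and may be integrated by parts, by Lemma \ref{lem-flow}(b).
\end{proof}

\subsection{The Transverse Pohozaev Identity and Invariant Sets}

The profile of a traveling wave $u=\phi_{c}(x-ct)$ solves
\begin{equation}
 \Delta^{2}\phi_{c}+(c\cdot\nabla)^{2}\phi_{c}+\phi_{c}=|\phi_{c}|^{p-1}\phi_{c}, \label{profile}
\end{equation}
and the corresponding initial value for (\ref{sys}) is $\Phi_{c}=(\phi_{c},-c\cdot\nabla\phi_{c})$. From now on $|c|^{2}<2$. Since $2\|\nabla u\|^{2}\leq\|\Delta u\|^{2}+\|u\|^{2}$, the quadratic form
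\[
 A_{c}(u)=\|\Delta u\|^{2}+\|u\|^{2}-\|c\cdot\nabla u\|^{2}
\]
is equivalent to $\|u\|_{H^{2}}^{2}$. The conserved action is
\begin{equation}
 S_{c}(U)=E(U)-c\cdot M(U)=\frac12\|v+c\cdot\nabla u\|^{2}+\frac12A_{c}(u)-\frac{G(u)}{p+1}. \label{action}
\end{equation}
We define
\[
 d(c)=\inf\Big\{\frac12A_{c}(u)-\frac{G(u)}{p+1}:\ u\in H^{2},\ u\neq0,\ A_{c}(u)=G(u)\Big\},
\]
and $G_{c}=2(p+1)d(c)/(p-1)$. These numbers are positive by the Sobolev inequality, and they depend only on $|c|$. The infimum is attained, and the minimizers solve (\ref{profile}) \cite{lev1}. They are called \emph{ground states}. Below, $\phi_{c}$ denotes any one of them, so that $A_{c}(\phi_{c})=G(\phi_{c})=G_{c}$.

Every $u\neq0$ has a multiple that satisfies the constraint. This gives
\begin{equation}
 A_{c}(u)\geq G_{c}\big(G(u)/G_{c}\big)^{2/(p+1)},\qquad u\in H^{2}, \label{sobolev}
\end{equation}
with equality at $\phi_{c}$. In particular, if $G(u)\leq G_{c}$, then $A_{c}(u)\geq G(u)$, and therefore
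\begin{equation}
 S_{c}(U)-\frac12\|v+c\cdot\nabla u\|^{2}\geq\frac{p-1}{2(p+1)}A_{c}(u)\geq\frac{G(u)}{G_{c}}\,d(c)\qquad\text{if } G(u)\leq G_{c}. \label{inner}
\end{equation}
The inner and outer sides of the potential well are the sets
\begin{align*}
 \Gamma_{c}&=\{U\in X:\ S_{c}(U)<d(c),\ G(u)<G_{c}\},\\
 \Sigma_{c}&=\{U\in X:\ S_{c}(U)<d(c),\ G(u)>G_{c}\}.
\end{align*}

\begin{lemma}\label{lem-inv}
The set $\{S_{c}<d(c)\}$ is the union of $\Gamma_{c}$ and $\Sigma_{c}$, and both sets are invariant under the flow of (\ref{sys}). Solutions in $\Gamma_{c}$ are global and bounded in $X$.
\end{lemma}

\begin{proof}
By (\ref{inner}), $G(u)=G_{c}$ implies $S_{c}(U)\geq d(c)$. As $S_{c}$ is conserved and $G(u(t))$ is continuous, the first statement follows. On $\Gamma_{c}$, (\ref{inner}) bounds $A_{c}(u)$ and $\|v+c\cdot\nabla u\|$.
\end{proof}

Now let $N\geq2$. Given a unit vector $e$, we write $x_{\perp}=x-(x\cdot e)e$ and $\partial_{e}=e\cdot\nabla$. The gradient and the Laplacian in $x_{\perp}$ are denoted by $\nabla_{\perp}$ and $\Delta_{\perp}$. We define the transverse Pohozaev functional by
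\begin{equation}
 K_{e}(u)=2\|\nabla\nabla_{\perp}u\|^{2}-\frac{\gamma}{p+1}G(u),\qquad\gamma=\frac{(N-1)(p-1)}{2}. \label{K}
\end{equation}
Condition (\ref{main}) says that $\gamma\geq4$. The functional $K_{e}$ is associated with the dilation
\[
 (T_{\lambda}U)(x)=\lambda^{(N-1)/2}\,U\big((x\cdot e)e+\lambda x_{\perp}\big),\qquad\lambda>0.
\]
This dilation commutes with $\partial_{e}$, and it preserves the $L^{2}$ norm and $e\cdot M$. Moreover $G(T_{\lambda}u)=\lambda^{\gamma}G(u)$.

\begin{lemma}\label{lem-scaling}
Let $c$ be a multiple of $e$. Then $K_{e}(\phi_{c})=0$. If (\ref{main}) holds, then
\begin{equation}
 S_{c}(T_{\lambda}U)\leq S_{c}(U)+\frac{\lambda^{\gamma}-1}{\gamma}K_{e}(u)\qquad\text{for all }U\in X,\ \lambda>0. \label{tangent}
\end{equation}
\end{lemma}

\begin{proof}
Put $b=\|\partial_{e}\nabla_{\perp}u\|^{2}$ and $g=\|\Delta_{\perp}u\|^{2}$. By Plancherel's theorem, $\|\nabla\nabla_{\perp}u\|^{2}=b+g$ and
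\[
 A_{c}(T_{\lambda}u)=A_{c}(u)+2(\lambda^{2}-1)b+(\lambda^{4}-1)g .
\]
For $u=\phi_{c}$, the quotient $A_{c}(T_{\lambda}u)/G(T_{\lambda}u)^{2/(p+1)}$ is minimal at $\lambda=1$ by (\ref{sobolev}). Differentiating and using $A_{c}(\phi_{c})=G(\phi_{c})$, we get $K_{e}(\phi_{c})=0$. For general $U$,
\[
 S_{c}(T_{\lambda}U)-S_{c}(U)=(\lambda^{2}-1)b+\frac{\lambda^{4}-1}{2}\,g-\frac{\lambda^{\gamma}-1}{p+1}\,G(u).
\]
For $0<k\leq\gamma$ the function $s\mapsto s^{k/\gamma}$ is concave, so $\lambda^{k}-1\leq k(\lambda^{\gamma}-1)/\gamma$. Using this with $k=2$ and $k=4$ proves (\ref{tangent}).
\end{proof}

In the next lemma the direction $e$ is that of the momentum. It need not be related to $c$.

\begin{lemma}\label{lem-sign}
Assume (\ref{main}). Let $U\in\Sigma_{c}$, and let $e$ be a unit vector such that $M(U)$ is a multiple of $e$. Then
\[
 K_{e}(u)\leq-\gamma\big(d(c)-S_{c}(U)\big).
\]
\end{lemma}

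\begin{proof}
Since $K_{-e}=K_{e}$, we may assume that $M(U)=|M(U)|e$. Let $\widetilde c=|c|e$. Then $S_{\widetilde c}(U)\leq S_{c}(U)$, while $d(\widetilde c)=d(c)$ and $G_{\widetilde c}=G_{c}$. Choose $\lambda\in(0,1)$ with $\lambda^{\gamma}G(u)=G_{c}$. By (\ref{inner}) and (\ref{tangent}),
\[
 d(c)\leq S_{\widetilde c}(T_{\lambda}U)\leq S_{c}(U)-\frac{1-\lambda^{\gamma}}{\gamma}K_{e}(u).
\]
The claim follows because $0<1-\lambda^{\gamma}<1$.
\end{proof}

\section{Instability of Traveling Waves of Every Speed}

We begin with bounds that hold for every global solution. The first step of the proof is the argument of Cazenave \cite{caz} for the Klein--Gordon equation; see also \cite{hebey}.

\begin{lemma}\label{lem-global}
Let $N\geq1$, and let $U$ be a solution of (\ref{sys}) with $T_{+}=\infty$. Then
\begin{equation}
 \sup_{t\geq0}\Big(\|u(t)\|_{H^{1}}+\int_{t}^{t+1}\|U(s)\|_{X}^{2}\,ds\Big)<\infty. \label{average}
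\end{equation}
If (\ref{finite}) holds, then $\sup_{t\geq0}\|U(t)\|_{X}<\infty$.
\end{lemma}

\begin{proof}
The function $H(t)=\|u(t)\|^{2}$ is $C^{2}$, and
\begin{equation}
\begin{split}
 H''&=2\big(\|v\|^{2}-\|\Delta u\|^{2}-\|u\|^{2}+G(u)\big)\\
 &=(p+3)\|v\|^{2}+(p-1)\big(\|\Delta u\|^{2}+\|u\|^{2}\big)-2(p+1)E .
\end{split}\label{H}
\end{equation}
Let $H_{*}=2(p+1)|E|/(p-1)$. Suppose that $H>H_{*}$ and $H'>0$ at some time. By (\ref{H}) both inequalities persist, and from then on $HH''\geq\frac{p+3}{4}(H')^{2}$. Thus $H^{-(p-1)/4}$ is positive, concave and strictly decreasing on a half-line, which is impossible. It follows that $H\leq\max\{H(0),H_{*}\}$ for all times.

For $t\geq1$ we integrate (\ref{H}) against a translate of a fixed nonnegative test function, equal to $1$ on $[t,t+1]$ and supported in $[t-1,t+2]$. Since $H$ is bounded, this bounds the integral in (\ref{average}). Both $\|\nabla u\|^{2}$ and its derivative $-2\langle\Delta u,v\rangle$ are at most $\|U\|_{X}^{2}$ in absolute value. Hence $\|\nabla u\|$ is bounded, and (\ref{average}) is proved.

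Finally, the Sobolev embedding and interpolation between $H^{1}$ and $H^{2}$ give
\[
 G(u)\leq C\|u\|_{H^{1}}^{p+1-\theta}\|u\|_{H^{2}}^{\theta},\qquad\theta=\max\Big\{0,\ \frac{(N-2)(p-1)}{2}-2\Big\}.
\]
Therefore $\|U\|_{X}^{2}\leq2E+C\|U\|_{X}^{\theta}$, and (\ref{finite}) means that $\theta<2$.
\end{proof}

For $0<\delta\leq d(c)$ we consider the invariant set
\[
 \Sigma_{c}^{\delta}=\{U\in\Sigma_{c}:\ S_{c}(U)\leq d(c)-\delta\}.
\]
A bounded sequence in $\Sigma_{c}^{\delta}$ may split into several pieces. The next lemma says that one of them stays in $\Sigma_{c}^{\delta}$. We use the following consequence of the Brezis--Lieb lemma \cite{brezis}: if $U_{n}\rightharpoonup V$ in $X$, then
\begin{equation}
 F(U_{n})=F(V)+F(U_{n}-V)+o(1)\qquad\text{for }F=\|\cdot\|_{X}^{2},\ G,\ E,\ S_{c}. \label{split}
\end{equation}

\begin{lemma}\label{lem-extract}
Let $(U_{n})$ be a bounded sequence in $\Sigma_{c}^{\delta}$. Then, along a subsequence, there are $y_{n}\in\R^{N}$ such that $U_{n}(\cdot+y_{n})$ converges weakly to an element of $\Sigma_{c}^{\delta}$.
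\end{lemma}

\begin{proof}
Fix $\Lambda$ and consider sequences in $\Sigma_{c}^{\delta}$ with $\ell=\limsup\|U_{n}\|_{X}^{2}\leq\Lambda$. Summing the Sobolev inequality over a tiling by unit cubes $Q$ gives
\[
 G(u)\leq C\|u\|_{H^{2}}^{2}\sup_{Q}\|u\|_{L^{p+1}(Q)}^{p-1}.
\]
The embedding $H^{2}(Q)\subset L^{p+1}(Q)$ is compact and $G(U_{n})>G_{c}$. So, after translating and passing to a subsequence, $U_{n}\rightharpoonup V$ with $G(V)>0$ and $\|V\|_{X}^{2}\geq\varepsilon$, where $\varepsilon>0$ depends on $\Lambda$ but not on the sequence. We argue by induction on the integer part of $\ell/\varepsilon$. There is no sequence with $\ell<\varepsilon$.

If $V\in\Sigma_{c}^{\delta}$ we are done. Otherwise we claim that $R_{n}=U_{n}-V$ lies in $\Sigma_{c}^{\delta}$ for large $n$. Suppose first that $G(V)>G_{c}$. Then $S_{c}(V)>d(c)-\delta$, so (\ref{split}) gives $S_{c}(R_{n})<0\leq d(c)-\delta$ for large $n$. By (\ref{inner}) this forces $G(R_{n})>G_{c}$. Suppose next that $G(V)\leq G_{c}$. Then $S_{c}(V)>0$ by (\ref{inner}), so $S_{c}(R_{n})\leq d(c)-\delta$ for large $n$. If $G(R_{n})\leq G_{c}$ along a subsequence, then (\ref{inner}) and (\ref{split}) give
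\[
 S_{c}(U_{n})\geq\frac{G(V)+G(R_{n})}{G_{c}}\,d(c)+o(1)\geq d(c)+o(1),
\]
which is false. This proves the claim.

Since $\limsup\|R_{n}\|_{X}^{2}\leq\ell-\varepsilon$, the induction hypothesis gives a subsequence with $R_{n}(\cdot+y_{n})\rightharpoonup W\in\Sigma_{c}^{\delta}$. As $R_{n}\rightharpoonup0$ and $W\neq0$, we have $|y_{n}|\to\infty$. Hence $V(\cdot+y_{n})\rightharpoonup0$ and $U_{n}(\cdot+y_{n})\rightharpoonup W$.
\end{proof}

\begin{lemma}\label{lem-compact}
Suppose that some solution in $\Sigma_{c}^{\delta}$ is bounded on $[0,\infty)$. Then there are a solution $U$ in $\Sigma_{c}^{\delta}$ and a Lipschitz function $z:[0,\infty)\to\R^{N}$ such that $\{U(t,\cdot+z(t)):t\geq0\}$ is precompact in $X$.
\end{lemma}

\begin{proof}
Let $m$ be the infimum of $\sup_{t\geq0}\|U(t)\|_{X}^{2}$ over all solutions in $\Sigma_{c}^{\delta}$ defined on $[0,\infty)$. By assumption $m<\infty$. We apply Lemma \ref{lem-extract} to the initial values of a minimizing sequence. Lemma \ref{lem-flow}(c) and the weak lower semicontinuity of the norm show that $m$ is attained by some solution $U$.

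Let $t_{n}\geq0$ be any sequence. By the same two lemmas, along a subsequence,
\[
 R_{n}(t)=U(t_{n}+t,\cdot+y_{n})-V(t)\rightharpoonup0\qquad\text{for every }t\geq0,
\]
where $V$ is a solution in $\Sigma_{c}^{\delta}$ defined on $[0,\infty)$. We claim that $R_{n}(0)\to0$ in $X$. By (\ref{split}) and the conservation of energy, for each $t\geq0$,
\[
 \limsup_{n\to\infty}\|R_{n}(t)\|_{X}^{2}\leq m-\|V(t)\|_{X}^{2},\qquad\lim_{n\to\infty}E(R_{n}(t))=E(U)-E(V).
\]
The definition of $m$ gives $\sup_{t}\|V(t)\|_{X}^{2}\geq m$. So the first upper limit can be made as small as we wish by a choice of $t$. The second limit does not depend on $t$, and must therefore be zero. Now $E(R)\geq\frac14\|R\|_{X}^{2}$ for small $R\in X$. Hence there is a time $t_{*}$ with $R_{n}(t_{*})\to0$ in $X$. Lemma \ref{lem-flow}(a), with $I=[0,t_{*}]$ and $t_{0}=t_{*}$, gives $G(R_{n}(0))\to0$. Together with $E(R_{n}(0))\to0$, this proves the claim.

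Thus every sequence $U(t_{n})$ has a subsequence that converges in $X$ after translations, and the limit has a nonzero first component. Consequently there are $\eta>0$ and points $y(t)$ such that
\[
 \|u(t)\|_{L^{2}(|x-y(t)|<1)}\geq2\eta\qquad\text{for all }t\geq0.
\]
If $U(t_{n},\cdot+y_{n})$ converges in $X$, then $y(t_{n})-y_{n}$ is bounded. So the set $\{U(t,\cdot+y(t))\}$ is precompact. In particular, there is $\rho$ with $\|u(t)\|_{L^{2}(|x-y(t)|>\rho)}<\eta$ for all $t$. If $|t-s|\leq\tau=\eta/\sqrt m$, then $\|u(t)-u(s)\|\leq\eta$, and therefore $|y(t)-y(s)|\leq\rho+1$. Let $z$ be the piecewise affine function that interpolates $y$ at the multiples of $\tau$. Then $z$ is Lipschitz and $z-y$ is bounded, so $z$ has the required property.
\end{proof}

We can now prove the main result. Together with Lemma \ref{lem-inv}, it shows that under (\ref{main}) a solution with $S_{c}(U_{0})<d(c)$ is bounded if and only if $G(U_{0})<G_{c}$.

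\begin{theorem}\label{theo-main}
Assume (\ref{main}), and let $|c|^{2}<2$. For every $U_{0}\in\Sigma_{c}$ the solution of (\ref{sys}) satisfies
\[
 \sup_{0\leq t<T_{+}}\|U(t)\|_{X}=\infty .
\]
Moreover, $T_{+}<\infty$ in each of the following cases:
\begin{itemize}
\item[(i)] $(N-2)(p-1)<8$;
\item[(ii)] $N\geq3$, and $U_{0}$ depends only on $x\cdot e$ and $|x_{\perp}|$ for some unit vector $e$.
\end{itemize}
These conclusions apply to $U_{0}=\lambda\Phi_{c}$ for every $\lambda>1$ and every ground state $\phi_{c}$. In particular, all ground state traveling waves are strongly unstable.
\end{theorem}

\begin{proof}
Choose $\delta\in(0,d(c)]$ with $U_{0}\in\Sigma_{c}^{\delta}$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

Suppose that the solution is bounded. Then it is global by Theorem \ref{theo-lwp}, and we may replace it by the solution $U$ of Lemma \ref{lem-compact}, with center $z(t)$. The momentum of this new solution is constant, so it is a multiple of a fixed unit vector $e$. By Lemma \ref{lem-sign},
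\begin{equation}
 K_{e}(u(t))\leq-\gamma\delta\qquad\text{for all }t\geq0. \label{negative}
\end{equation}
We use Lemma \ref{lem-virial} with $Y(x)=\chi(|x|/R)\,x_{\perp}$ and $R\geq1$. The derivatives of $Y$ of orders one to three are bounded independently of $R$, and $Y=x_{\perp}$ for $|x|\leq R$. Since $z'$ is bounded, (\ref{virial}) gives
\[
 \big|J'+K_{e}(u)-z_{\perp}'\cdot M(U)\big|\leq C\int_{|x-z(t)|>R}\big(|\nabla^{2}u|^{2}+|\nabla u|^{2}+u^{2}+v^{2}+|u|^{p+1}\big)dx,
\]
with $C$ independent of $R$ and $t$. By the choice of $e$ we have $z_{\perp}'\cdot M(U)=0$. By precompactness, the right-hand side is at most $\gamma\delta/2$ for all $t$ once $R$ is large. Then $J'\geq\gamma\delta/2$ almost everywhere. But $|J|\leq CR\|U\|_{X}^{2}$ is bounded, a contradiction. This proves the first statement.

In case (i), a global solution would be bounded by Lemma \ref{lem-global}. Hence $T_{+}<\infty$.

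In case (ii), let $U$ again be the solution with data $U_{0}$, and suppose that $T_{+}=\infty$. By uniqueness the symmetry is preserved. The momentum is then a multiple of $e$, so (\ref{negative}) holds. This time we take $z=0$ and $Y(x)=\chi(|x_{\perp}|/R)\,x_{\perp}$. The matrix $\nabla Y$ is symmetric. Since $\chi\leq1$ and $\chi'\leq0$, it is bounded above by the orthogonal projection onto $e^{\perp}$. Also $|\nabla^{2}Y|+|\nabla^{3}Y|\leq C/R$. Thus (\ref{virial}) gives
\begin{equation}
 J'\geq-K_{e}(u)-C\int_{|x_{\perp}|>R}|u|^{p+1}dx-\frac{C}{R}\|U\|_{X}^{2}. \label{axial}
\end{equation}
Put $r=|x_{\perp}|$, and regard $h=r^{(N-2)/2}u$ as a function of $(x\cdot e,r)$ on the half-plane $r>R$. Its $H^{1}$ norm there is at most $C\|u\|_{H^{1}}$. The two-dimensional Sobolev inequality for $h$ yields
\[
 \int_{|x_{\perp}|>R}|u|^{p+1}dx\leq CR^{-(N-2)(p-1)/2}\|u\|_{H^{1}}^{p+1}.
\]
We integrate (\ref{axial}) and use (\ref{average}) and (\ref{negative}). For $R$ large, we obtain $J(t)-J(0)\geq\gamma\delta t/2$ for all $t\geq1$. On the other hand $|J|\leq CR\|U\|_{X}^{2}$, so $\int_{t}^{t+1}|J|\,ds$ is bounded by (\ref{average}). This contradiction shows that $T_{+}<\infty$.

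Finally, for $\lambda>1$ we have $G(\lambda\phi_{c})>G_{c}$ and
\[
 S_{c}(\lambda\Phi_{c})=\Big(\frac{\lambda^{2}}{2}-\frac{\lambda^{p+1}}{p+1}\Big)G_{c}<d(c).
\]
So $\lambda\Phi_{c}\in\Sigma_{c}$, and $\lambda\Phi_{c}\to\Phi_{c}$ in $X$ as $\lambda\to1$.
\end{proof}

\section{Instability Regions for Traveling Waves}

In this section we first relate Theorem \ref{theo-main} to the convexity criterion of \cite{lev1}. We then give a region of unstable velocities that requires no lower bound on $p$ or $N$.

Fix a unit vector $e$, and write $d(\beta)$ for $d(\beta e)$ when $\beta^{2}<2$.

\begin{theorem}\label{theo-concave}
Assume (\ref{main}). If $\alpha^{2},\beta^{2}<2$ and $\phi$ is a ground state with velocity $\beta e$, then
\begin{equation}
 d(\alpha)\leq d(\beta)-\frac12(\alpha^{2}-\beta^{2})\|\partial_{e}\phi\|^{2}. \label{concave}
\end{equation}
Consequently $d$ is strictly concave on $(-\sqrt2,\sqrt2)$.
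\end{theorem}

\begin{proof}
Let $\Phi=(\phi,-\beta\partial_{e}\phi)$ and $D=\|\partial_{e}\phi\|^{2}>0$. Choose $\lambda$ so that $U=(u,v)=T_{\lambda}\Phi$ satisfies $G(u)=G_{\alpha e}$. By Lemma \ref{lem-scaling}, $S_{\beta e}(U)\leq d(\beta)$. We also have $e\cdot M(U)=\beta D$ and $\|v+\alpha\partial_{e}u\|^{2}=(\alpha-\beta)^{2}D$. So (\ref{inner}) gives
\[
 d(\alpha)+\frac12(\alpha-\beta)^{2}D\leq S_{\alpha e}(U)=S_{\beta e}(U)-(\alpha-\beta)\beta D\leq d(\beta)-(\alpha-\beta)\beta D .
\]
This is (\ref{concave}). It also shows that, for each $\beta$, the rest of the graph of $d$ lies strictly below a line through $(\beta,d(\beta))$. Hence $d$ is strictly concave.
\end{proof}

Taking $\alpha=0$ in (\ref{concave}) gives $E(\Phi)=d(\beta)+\beta^{2}D>d(0)$ for $\beta\neq0$. The moving waves of Theorem \ref{theo-main} therefore lie above the energy level $d(0)$, below which the classical argument of \cite{payne} applies.

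We now drop condition (\ref{main}). As in \cite{liu,erbay}, we use the conservation of momentum to estimate the second derivative in Levine's argument. Inequality (\ref{sobolev}) takes the place of the explicit formulas available in those works.

\begin{theorem}\label{theo-slow}
Let $N\geq1$ and $|c|^{2}<2$. If $U_{0}\in\Sigma_{c}$ and
\begin{equation}
 4\,c\cdot M(U_{0})\leq(p-1)G_{c}, \label{small}
\end{equation}
then $T_{+}<\infty$. If $c$ satisfies (\ref{slow}), this applies to $U_{0}=\lambda\Phi_{c}$ for every ground state $\phi_{c}$ and all $\lambda>1$ close enough to $1$.
\end{theorem}

\begin{proof}
Let $\mu=c\cdot M(U_{0})$, $\delta=d(c)-S_{c}(U_{0})$ and $q=(p+1)/2$. At a fixed time put $w=v+c\cdot\nabla u$ and
\[
 k=\langle w,c\cdot\nabla u\rangle=\|c\cdot\nabla u\|^{2}-\mu .
\]
The first line of (\ref{H}) becomes
\begin{equation}
 \tfrac12H''=G(u)-A_{c}(u)-\big(2k-\|w\|^{2}\big). \label{H2}
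\end{equation}
By the Cauchy--Schwarz inequality, $k^{2}\leq\|w\|^{2}(\mu+k)$. This is the same as $(2k-\|w\|^{2})^{2}\leq\|w\|^{4}+4\mu\|w\|^{2}$. Writing $\|w\|^{2}=G_{c}\sigma$ and using (\ref{small}), we get
\begin{equation}
 2k-\|w\|^{2}\leq G_{c}\,\psi(\sigma),\qquad\psi(\sigma)=\big(\sigma^{2}+2(q-1)\sigma\big)^{1/2}. \label{psi}
\end{equation}
Since the solution stays in $\Sigma_{c}$, we may write $G(u)=G_{c}(1+\zeta)^{q}$ with $\zeta>0$. By (\ref{sobolev}), $A_{c}(u)=G_{c}(1+\zeta+a)$ with $a\geq0$. In these variables the identity $S_{c}(U)=d(c)-\delta$ reads
\[
 \sigma+a+\frac{2\delta}{G_{c}}=y,\qquad\text{where}\quad y=\frac{(1+\zeta)^{q}-1-q\zeta}{q}.
\]
As $\psi'\geq1$, we have $\psi(\sigma)\leq\psi(y)-a-2\delta/G_{c}$. Moreover $G(u)-A_{c}(u)=G_{c}\big(qy+(q-1)\zeta-a\big)$. Substituting these in (\ref{H2}) and (\ref{psi}) gives
\begin{equation}
 \tfrac12H''\geq2\delta+G_{c}\big(qy+(q-1)\zeta-\psi(y)\big). \label{H3}
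\end{equation}
We claim that the last term is nonnegative. After squaring and dividing by $q-1$, the claim becomes
\[
 (q+1)y^{2}+(q-1)\zeta^{2}\geq2(1-q\zeta)y .
\]
This is clear if $q\zeta\geq1$. If $q\zeta<1$, it follows from Taylor's formula, which gives $2y\leq(q-1)\zeta^{2}\exp(q\zeta)$, and from $(1-q\zeta)\exp(q\zeta)\leq1$. Thus $H''\geq4\delta$. If $T_{+}$ were infinite, $H$ would be unbounded, contrary to Lemma \ref{lem-global}.

For the last statement, note that $1+|\xi|^{4}>2|\xi|^{2}$ for almost every $\xi$. Hence $G_{c}=A_{c}(\phi_{c})>(2-|c|^{2})\|\nabla\phi_{c}\|^{2}$. Condition (\ref{slow}) is equivalent to $4|c|^{2}\leq(p-1)(2-|c|^{2})$, so
\[
 4\,c\cdot M(\Phi_{c})=4\|c\cdot\nabla\phi_{c}\|^{2}<(p-1)G_{c}.
\]
Therefore $\lambda\Phi_{c}$, which belongs to $\Sigma_{c}$ for $\lambda>1$, satisfies (\ref{small}) when $\lambda$ is close to $1$.
\end{proof}

We collect the results as follows. \emph{For $N\geq2$ and $p\geq1+8/(N-1)$, every ground state traveling wave of (\ref{beam}) is strongly unstable, and $d$ is strictly concave on the whole interval of speeds. A ground state traveling wave is unstable by blow-up in finite time under any one of the conditions
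\begin{align*}
 &(A)\quad N\geq2,\quad p\geq1+\tfrac{8}{N-1},\quad(N-2)(p-1)<8\quad\text{and}\quad|c|^{2}<2;\\
 &(B)\quad N\geq3,\quad p\geq1+\tfrac{8}{N-1},\quad\Phi_{c}\text{ is axially symmetric}\quad\text{and}\quad|c|^{2}<2;\\
 &(C)\quad N\geq1\quad\text{and}\quad|c|^{2}\leq\tfrac{2(p-1)}{p+3}.
\end{align*}}

\end{document}
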